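\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

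\title[Beurling's theorem modulo compact operators]{Beurling's theorem modulo compact operators and stability of the Beurling--Lax--Halmos theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every subspace of $H^2$ that is invariant modulo compact operators under all analytic Toeplitz operators is a compact perturbation of a shift invariant subspace. We also show that the distance from any subspace to the shift invariant ones is comparable to its failure of invariance. Both proofs use a quantitative Beurling--Lax--Halmos theorem, which holds for every kernel with a complete Nevanlinna--Pick factor.
\end{abstract}

\maketitle

\section{Introduction}

Beurling's theorem identifies the non-zero shift invariant subspaces of the Hardy space $H^2$ as the spaces $\theta H^2$ with $\theta$ inner. Lax and Halmos treated the vector-valued case, and McCullough and Trent \cite{MT00} found the version for complete Nevanlinna--Pick spaces. Clou\^atre, Hartz and Schillo \cite{CHS20} then showed that it is enough for the kernel to have a complete Nevanlinna--Pick factor; see \cite{LMT26} for more recent work on this theme. The proofs in \cite{MT00,CHS20} factor a certain positive kernel. Its positivity depends on exact invariance and can be destroyed by an arbitrarily small perturbation of the subspace.

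The companion statement to Beurling's theorem, that the analytic Toeplitz operators $T_\varphi$ form their own commutant, is known to be robust. Davidson \cite{Dav77} proved that an operator commuting with all of them modulo compact operators is a compact perturbation of a Toeplitz operator with symbol in $H^\infty+C$. This is the counterpart of a theorem of Johnson and Parrott \cite{JP72} on abelian von Neumann algebras. Davidson \cite{Dav87} also proved that an operator which nearly preserves every Beurling subspace is close to some $T_\varphi$, in analogy with Arveson's distance formula \cite{Arv75}. In these results, it is the operator that gets corrected.

The aim of this paper is to correct the subspace. We determine all invariant projections of the analytic Toeplitz algebra in the Calkin algebra, and we prove a distance estimate for the lattice of Beurling subspaces. There is earlier work on essentially invariant subspaces \cite{BP71} and on stable invariant subspaces \cite{CH97} of a single operator. In our setting one has to use the whole algebra: even the disc algebra has essentially invariant subspaces that do not come from invariant ones (Example \ref{exa:disc}).

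Let us fix some notation. Projections are orthogonal, $P^\perp=I-P$, and $P_\cM$ is the projection onto a closed subspace $\cM$. An operator on a space $\cH$ acts entrywise on $\cH\otimes\bC^n$ and $\cH\otimes\ell^2$, without change of notation. We write $\cH_k$ for the reproducing kernel Hilbert space of a kernel $k$ on a set $X$, and $k_x=k(\cdot,x)$. A kernel $s$ is a \emph{normalized complete Nevanlinna--Pick kernel} if $s(\cdot,x_0)=1$ for some $x_0$, $s$ has no zeros, and $1-1/s\ge0$; see \cite{AM02}. We let $\cS$ be the set of all contractive multipliers of $\cH_s\otimes\bC^n$, where $n\ge1$ is arbitrary. If $k/s\ge0$ and $\cE$ is a Hilbert space, then by the Schur product theorem each $\Psi\in\cS$ defines a contraction $M_\Psi$ on $\cH_k\otimes\cE\otimes\bC^n$. For a projection $P$ on $\cH_k\otimes\cE$, put
\[
 \beta(P)=\sup_{\Psi\in\cS}\|P^\perp M_\Psi P\|.
\]
When we speak of the Hardy space, $k=s$ is the Szeg\H{o} kernel of the unit disc $\bD$, and we write $T_\Psi$ for $M_\Psi$.

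We can now state the results, whose proofs occupy Section \ref{sec:proofs}. The main one is Beurling's theorem in the Calkin algebra.

\begin{thm}\label{thm:calkin}
Let $P$ be a projection on $H^2$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $P^\perp T_\varphi P$ is compact for every $\varphi\in H^\infty$.
\item Either $P$ has finite rank, or $P-P_{\theta H^2}$ is compact for some inner function $\theta$.
\end{enumerate}
\end{thm}

Projections in the Calkin algebra lift to projections. So the theorem says that every projection in the Calkin algebra that is invariant under the image of $H^\infty$ lifts to an invariant projection. No uniformity in $\varphi$ is assumed in (i), and $P$ is not assumed to commute with the shift modulo compact operators.

The second result is the corresponding statement for the operator norm.

\begin{thm}\label{thm:norm}
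There is an absolute constant $C$ with the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $\cE$ is a separable Hilbert space and $P$ is a projection on $H^2\otimes\cE$, then there is a shift invariant subspace $\cM\subset H^2\otimes\cE$ with $\|P-P_\cM\|\le C\beta(P)$.
\item If $P$ is a projection on $H^2$, then there is a shift invariant subspace $\cM\subset H^2$ with
\[
 \|P-P_\cM\|\le C\sup\{\|P^\perp T_\varphi P\|:\varphi\in H^\infty,\ \|\varphi\|_\infty\le1\}.
\]
\end{enumerate}
\end{thm}

Both estimates are optimal up to the constant, since $\beta(P)\le2\|P-P_\cM\|$ for every invariant $\cM$. In particular, the completely bounded norm of the map $\varphi\mapsto P^\perp T_\varphi P$ on $H^\infty$ is comparable to its norm. This is special to the situation at hand: by Pisier's theorem \cite{Pis97}, even a bounded homomorphism of the disc algebra need not be completely bounded.

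The starting point for both theorems is the following result, which holds in the full generality of \cite{CHS20}.

\begin{thm}\label{thm:sandwich}
Let $k$ be a kernel and $s$ a normalized complete Nevanlinna--Pick kernel on a set $X$, with $k/s\ge0$. Let $\cE$ be a Hilbert space and let $A,B$ be bounded self-adjoint operators on $\cH_k\otimes\cE$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $M_\Psi AM_\Psi^*\le B$ for every $\Psi\in\cS$.
\item There are a Hilbert space $\cF$ and $\Phi\in\Mult(\cH_s\otimes\cF,\cH_k\otimes\cE)$ such that
\[
 A\le M_\Phi M_\Phi^*\le B.
\]
\end{enumerate}
\end{thm}

The choice $A=B=P_\cM$ gives \cite[Theorem 1.1]{CHS20}. For a subspace that is not invariant, we obtain an exact formula.

\begin{cor}\label{cor:formula}
In the setting of Theorem {\rm\ref{thm:sandwich}}, every projection $P$ on $\cH_k\otimes\cE$ satisfies
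\[
 \beta(P)=\inf\{\|P^\perp M_\Phi\|:M_\Phi M_\Phi^*\ge P\},
\]
where $\Phi$ ranges over $\Mult(\cH_s\otimes\cF,\cH_k\otimes\cE)$ and $\cF$ is arbitrary.
\end{cor}

Theorem \ref{thm:sandwich} requires information about matrix multipliers, whereas Theorems \ref{thm:calkin} and \ref{thm:norm} (b) only assume information about scalar ones. Bridging this gap is the main work. A theorem of Bourgain takes us from scalars to rows and columns. We then find, for each point of $\bD$, an approximate generator of the subspace near that point. An analytic partition of unity reduces the action of an arbitrary matrix to that of columns on these generators.

Theorems \ref{thm:calkin} and \ref{thm:norm} concern the Hardy space of the disc only. In Section \ref{sec:further}, we show that several natural extensions are false, and we record one that we could not decide.

\section{Proofs and complementary results}\label{sec:proofs}

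\subsection{Preliminary lemmas}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We write $S$ for the shift, $H_f$ for the Hankel operator with symbol $f$, and $\|\cdot\|_e$ for the essential norm. Rows and columns may be infinite, and $|\cdot|$ is their pointwise $\ell^2$ norm. For $a\in\bD$, let
\[
 b_a(z)=\frac{a-z}{1-\bar az},\qquad \kappa_a(z)=\frac{(1-|a|^2)^{1/2}}{1-\bar az},
\]
and let $\omega_a$ be harmonic measure at $a$. Its density with respect to normalized Lebesgue measure on $\bT$ is $|\kappa_a|^2$.

Besides standard Hardy space theory \cite{Gar07}, we use the following known theorems.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Tangential interpolation} \cite[Chapter 8]{AM02}, \cite{BTV01}. Let $s$ be a normalized complete Nevanlinna--Pick kernel. Suppose that finitely many $x_i\in X$, not necessarily distinct, and $c_i^\pm\in\bC^n$ satisfy
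$[s(x_i,x_j)(\langle c_j^+,c_i^+\rangle-\langle c_j^-,c_i^-\rangle)]\ge0$.
Then there is $\Psi\in\cS$ with $\Psi(x_i)^*c_i^+=c_i^-$ for all $i$.
\item \emph{Nehari--Page and Adamyan--Arov--Krein} \cite[Chapters 1 and 2]{Pel03}. For bounded symbols whose values are operators between separable Hilbert spaces, $\|H_f\|=\dist(f,H^\infty)$. For scalar symbols, $\|H_f\|_e=\dist(f,H^\infty+C)$.
\item \emph{Bourgain} \cite{Bou84}. Every bounded linear map $D$ from $H^\infty$ to a Hilbert space satisfies $\sum_j\|D\varphi_j\|^2\le C\|D\|^2\|\sum_j|\varphi_j|^2\|_\infty$.
\item \emph{The corona theorem for countably many functions} \cite{Ros80}. If $\psi$ is an analytic column with $0<\gamma\le|\psi|\le1$ on $\bD$, then $\chi\psi=1$ for an analytic row $\chi$ whose supremum norm is bounded in terms of $\gamma$ alone.
\item \emph{Delbaen and Kislyakov} \cite[Section 7]{Pe77}. Every weakly compact subset of $L^1/H^1_0$ is the image of a bounded, uniformly integrable subset of $L^1$.
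\item \emph{Wolff} \cite{Wol82}. Every unimodular function in $H^\infty+C$ is the product of an inner function and a unimodular function $q$ with $q,\bar q\in H^\infty+C$.
\end{enumerate}

We also need Kolmogorov's inequality in the form
\begin{equation}\label{eqn:kolmogorov}
 \Big(\int|F-F(a)|^{1/2}\,d\omega_a\Big)^2\le C\int|\re F|\,d\omega_a,
\end{equation}
where $F=(F_j)$ is an $\ell^2$-valued $H^1$ function. It follows from the scalar case, applied to $\sum_j\gamma_jF_j$ with independent real Gaussian variables $\gamma_j$, by taking expectations.

The first lemma supplies an analytic partition of unity subordinate to reproducing kernels. Analytic partitions adapted to a weight go back to Bourgain \cite{Bou84}, and the majorant $U$ below is obtained by Rubio de Francia's iteration.

\begin{lem}\label{lem:partition}
Let $w\ge0$ be a unit vector in $L^2(\bT)$. There are points $a_j\in\bD$, numbers $c_j>0$, a contractive analytic column $\psi=(\psi_j)$ and an analytic row $\chi$ such that
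\[
 \chi\psi=1,\qquad\|\chi\|_\infty\le C,\qquad\sum_jc_j^2\le C,\qquad
 |\psi_j|\,w\le c_j|\kappa_{a_j}|\ \text{ a.e. on }\bT.
\]
\end{lem}

\begin{proof}
For $g\ge0$ on $\bT$, let $\hat g$ be its Poisson extension and let
\[
 Ng(\zeta)=\sup\{\hat g(z):|\zeta-z|<2(1-|z|)\}.
\]
The maximal operator $N$ is sublinear and bounded on $L^2$, with norm $C_0$ say. The function $U=\sum_{n\ge0}(2C_0)^{-n}N^nw$ satisfies $U\ge w$, $\|U\|_2\le2$ and $NU\le2C_0U$.

For $l\in\bZ$, consider the open set $G_l=\{NU>2^l\}$. If $G_l\ne\bT$, take a Whitney decomposition of $G_l$ into arcs $J$. Thus the normalized length $|J|$ is comparable to $\dist(J,\bT\setminus G_l)$, and the doubled arcs $2J$ lie in $G_l$ and have bounded overlap. To the pair $(l,J)$, attach the trapezoidal function that equals $2^l$ on $J$ and vanishes off $2J$. If $G_l=\bT$, use the single arc $J=\bT$ and the constant function $2^l$. Enumerate all pairs $(l,J)$ by an index $j$, and call these functions $g_j$.

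Let $a_j$ be $1-|J|$ times the midpoint of $J$, and let $F_j$ be the analytic function with $\re F_j=\hat g_j$ and $F_j(0)>0$. The usual estimate for the conjugate function of a Lipschitz bump gives
\begin{equation}\label{eqn:bump}
 |F_j(\zeta)|\le\frac{C2^l|J|}{|1-\bar a_j\zeta|}\le C2^l|J|^{1/2}|\kappa_{a_j}(\zeta)|\qquad(\zeta\in\bT).
\end{equation}
Put $F=(F_j)$. Bounded overlap shows that $|\re F|\le C\,NU\le CU$ on $\bT$, so $F\in H^2\otimes\ell^2$.

Suppose that $\hat U(z)>2^l$. Then $G_l$ contains all $\zeta$ with $|\zeta-z|<2(1-|z|)$. Hence either $G_l=\bT$, or $z/|z|$ lies in one of its Whitney arcs $J$ with $|J|\ge c(1-|z|)$. In both cases $\hat g_j(z)\ge c2^l$ for some $j$. It follows that $|F(z)|\ge c\hat U(z)$ throughout $\bD$.

Let $O$ be the outer function with $|O|=|F|$ on $\bT$. By Jensen's inequality and \eqref{eqn:kolmogorov},
\[
 |F(z)|\le|O(z)|\le\Big(\int|F|^{1/2}\,d\omega_z\Big)^2\le C\big(|F(z)|+\hat U(z)\big)\le C|F(z)|.
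\]
So $\psi=F/O$ satisfies $c\le|\psi|\le1$, and (D) provides $\chi$. Since $w\le C|O|$ on $\bT$, \eqref{eqn:bump} gives the last assertion with $c_j=C2^l|J|^{1/2}$. Finally, $\sum_jc_j^2=C\sum_l4^l|G_l|\le C\|NU\|_2^2\le C$.
\end{proof}

The second lemma splits off the approximate kernel of a multiplier that is nearly a partial isometry.

\begin{lem}\label{lem:idempotent}
Let $\cE,\cF$ be separable and let $\Phi\in H^\infty(\cB(\cF,\cE))$ with $\|\Phi\|_\infty\le2$. Put $W=\Phi^*\Phi$ on $\bT$. Suppose that
\[
 \|S^{*m}(T_W^2-T_W)S^m\|\le\eta
\]
for some $m\ge0$, where $\eta>0$ is below a suitable absolute constant. Let $\Omega=\{z\in\bD:|z^m|>1/2\}$, so that $\Omega=\bD$ if $m=0$. Then there is a bounded analytic function $\Pi:\Omega\to\cB(\cF)$ with $\Pi^2=\Pi$ such that, a.e. on $\bT$,
\[
 \|\Pi-W\|\le C\sqrt\eta\qquad\text{and}\qquad\|\Phi\Pi-\Phi\|\le C\sqrt\eta.
\]
\end{lem}

\begin{proof}
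We have $T_W^2=T_{W^2}-H_W^*H_W$, and therefore
\[
 \|T_{W^2-W}-H_{z^lW}^*H_{z^lW}\|\le\eta\qquad(l\ge m).
\]
Since $H_{z^lW}\to0$ strongly, $\|W^2-W\|_\infty\le\eta$. Hence $\|H_{z^mW}\|^2\le2\eta$. By (B), there is a bounded analytic $A$ on $\bD$ with $\|A-z^mW\|_\infty\le2\sqrt\eta$. Then $\|A^2-z^mA\|\le C\sqrt\eta$ on $\bT$, and so on $\bD$. Thus $B=z^{-m}A$ satisfies $\|B\|\le C$ and $\|B^2-B\|\le C\sqrt\eta$ on $\Omega$. Using the binomial series, define
\[
 \Pi=\tfrac12+\big(B-\tfrac12\big)\big(I+4(B^2-B)\big)^{-1/2}.
\]
This is an idempotent within $C\sqrt\eta$ of $B$, which proves the first estimate. The second follows because $\|\Phi(I-W)\|^2=\|W(I-W)^2\|\le3\eta$.
\end{proof}

\subsection{A quantitative Beurling--Lax--Halmos theorem}

We use a cone separation argument of the type introduced into interpolation theory by Agler; see \cite{AM02}. The factorization at the end is the one from \cite{CHS20}.

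\begin{proof}[Proof of Theorem \ref{thm:sandwich}]
If (ii) holds, then
\[
 M_\Psi AM_\Psi^*\le M_\Phi M_\Psi M_\Psi^*M_\Phi^*\le M_\Phi M_\Phi^*\le B,
\]
because $M_\Phi$ intertwines the actions of $\Mult(\cH_s)$.

Assume (i). The choice $\Psi=1$ shows that $A\le B$. From the vectors $k_x\otimes\xi$, select a linear basis $v_i=k_{x_i}\otimes\xi_i$ of their algebraic span. Fix a finite set $\Lambda$ of indices and $0<\eta<1$, and form the matrices
\[
 a=[\langle Av_j,v_i\rangle]_{i,j\in\Lambda},\qquad b=[\langle(B+\eta)v_j,v_i\rangle]_{i,j\in\Lambda}.
\]
Note that $b-a$ is positive and invertible. We claim that there is a Hermitian matrix $y$ with $a\le y\le b$ and $[y_{ij}/s(x_i,x_j)]\ge0$.

The first condition describes a compact convex set and the second a closed convex cone. If they are disjoint, there is a Hermitian matrix $z$ such that $\tr(zy)$ is negative on the former and non-negative on the latter. Non-negativity on the cone means that $[s(x_i,x_j)z_{ji}]\ge0$. Put $d=(b-a)^{1/2}$ and $z^\pm=d^{-1}(dzd)_\pm d^{-1}$, so that $z^\pm\ge0$ and $z=z^+-z^-$. Let $p$ be the support projection of $(dzd)_+$. Testing against $y=a+dpd$ gives
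\begin{equation}\label{eqn:separation}
 \tr(z^+b)-\tr(z^-a)<0.
\end{equation}
Choose $c_i^\pm\in\bC^n$ with $z_{ji}^\pm=\langle c_j^\pm,c_i^\pm\rangle$. By (A), there is $\Psi\in\cS$ with $\Psi(x_i)^*c_i^+=c_i^-$. The vectors $f^\pm=\sum_jv_j\otimes c_j^\pm$ satisfy $M_\Psi^*f^+=f^-$, so (i) yields
\[
 \tr(z^-a)=\langle Af^-,f^-\rangle\le\langle Bf^+,f^+\rangle\le\tr(z^+b).
\]
This contradicts \eqref{eqn:separation} and proves the claim.

The matrix $y$ represents a sesquilinear form on the span of $\{v_i:i\in\Lambda\}$. Extend the associated operator by zero. Its norm is at most $\|A\|+\|B\|+1$. Let $Y$ be a weak operator cluster point of these operators as $\Lambda$ increases and $\eta\to0$. Then $A\le Y\le B$.

Write $1-1/s(x,x')=\sum_l\varphi_l(x)\overline{\varphi_l(x')}$. Since $k/s\ge0$, the operators $M_{\varphi_l}$ form a row contraction on $\cH_k\otimes\cE$. The bounded operator $Z=Y-\sum_lM_{\varphi_l}YM_{\varphi_l}^*$ satisfies
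\[
 \langle Y(k_{x'}\otimes\xi'),k_x\otimes\xi\rangle=s(x,x')\,\langle Z(k_{x'}\otimes\xi'),k_x\otimes\xi\rangle.
\]
By construction, $Z$ is positive on the span of the $v_i$, so $Z\ge0$. Let $\cF=\cH_k\otimes\cE$ and define $\Phi(x)^*\xi=Z^{1/2}(k_x\otimes\xi)$. The last identity shows that $k_x\otimes\xi\mapsto s_x\otimes\Phi(x)^*\xi$ extends to a bounded operator. Hence $\Phi$ is a multiplier, and the same identity gives $M_\Phi M_\Phi^*=Y$.
\end{proof}

Observe that the space $\cF$ produced by this proof is separable if $\cH_k\otimes\cE$ is.

\begin{proof}[Proof of Corollary \ref{cor:formula}]
If $M_\Phi M_\Phi^*\ge P$, then Douglas's lemma gives a contraction $R$ with $P=M_\Phi R$. Hence $\|P^\perp M_\Psi P\|=\|P^\perp M_\Phi M_\Psi R\|\le\|P^\perp M_\Phi\|$ for $\Psi\in\cS$.

Conversely, $\|PM_\Psi^*f\|\le\|Pf\|+\beta(P)\|P^\perp f\|$ for all $f$ and all $\Psi\in\cS$. Squaring and applying Theorem \ref{thm:sandwich}, we obtain for each $t>0$ a multiplier $\Phi$ with
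\begin{equation}\label{eqn:squeeze}
 P\le M_\Phi M_\Phi^*\le(1+t)P+(1+t^{-1})\beta(P)^2P^\perp.
\end{equation}
In particular $\|P^\perp M_\Phi\|^2\le(1+t^{-1})\beta(P)^2$. Now let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm} (a)]
Let $t>0$ be a small absolute constant. We may assume that $(1+t^{-1})\beta(P)^2\le t$, since otherwise any $\cM$ will do. Take $\Phi$ as in \eqref{eqn:squeeze}. Then $\|T_\Phi T_\Phi^*-P\|\le t$, so the spectrum of $T_W=T_\Phi^*T_\Phi$ lies within $t$ of $\{0,1\}$. Lemma \ref{lem:idempotent} applies with $m=0$ and $\eta=2t$, and yields an idempotent $\Pi$ on $\bD$.

For $f\in\ran T_\Pi$,
\[
 \|T_\Phi f\|^2=\langle T_Wf,f\rangle\ge(1-C\sqrt t)\|f\|^2\ge\tfrac14\|f\|^2.
\]
Therefore $\cM=T_\Phi(\ran T_\Pi)$ is a closed shift invariant subspace, and
\[
 \|P^\perp P_\cM\|\le2\|P^\perp T_\Phi\|\le2(1+t^{-1})^{1/2}\beta(P)<1.
\]
Writing $P=T_\Phi R$ with a contraction $R$, we also find
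\[
 \|P_\cM^\perp P\|\le\|T_\Phi-T_\Phi T_\Pi\|\le C\sqrt t<1.
\]
When both of these norms are less than $1$, each of them equals $\|P-P_\cM\|$; see \cite[Theorem I.6.34]{Kat76}.
\end{proof}

\subsection{From scalar to matrix multipliers}

For the rest of this section, $P$ is a non-zero projection on the scalar space $H^2$. Let $Q_m$ be the projection onto $z^mH^2$, and put
\begin{gather*}
 \rho(f)=\|P^\perp f\|,\qquad\delta(\Psi)=P^\perp T_\Psi P,\\
 \alpha_m=\sup_{\varphi\in H^\infty,\ \|\varphi\|_\infty\le1}\|\delta(\varphi)Q_m\|,\qquad
 \beta_m=\sup_{\Psi\in\cS}\|\delta(\Psi)Q_m\|.
\end{gather*}
Both sequences are non-increasing. Theorem \ref{thm:norm} (b) only needs $m=0$, while Theorem \ref{thm:calkin} needs $m\to\infty$.

Apply (C) to the maps $\varphi\mapsto\delta(\varphi)Q_mf$ and $\varphi\mapsto\langle\delta(\varphi)Q_m\,\cdot\,,f\rangle$ for $f\in H^2$. This shows that $\|\delta(\Gamma)Q_m\|\le C\alpha_m$ for every contractive analytic column or row $\Gamma$. Since
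\[
 P^\perp\Gamma f=P^\perp\Gamma P^\perp f+\delta(\Gamma)Q_mf+\delta(\Gamma)Q_m^\perp f,
\]
such a $\Gamma$ satisfies
\begin{equation}\label{eqn:rowcol}
 \rho(\Gamma f)\le\rho(f)+C\alpha_m\|f\|+\|Q_m^\perp f\|.
\end{equation}
The same holds for $\Gamma\otimes I_n$.

Call $e$ a \emph{wandering vector at} $a\in\bD$ if it is a unit vector in $\ran P$ with $PT_{b_a}^*e=0$. If $\ran P=\theta H^2$, then $\theta\kappa_a$ is such a vector. In general, a wandering vector serves as an approximate generator near $a$.

\begin{lem}\label{lem:local}
Let $0<\eps\le1$ and $\alpha_m\le\eps$. Let $e$ be a wandering vector at $a$ with $\|Q_m^\perp e\|\le\eps$. Then the following hold.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\||e|-|\kappa_a|\|_{L^2(\bT)}\le C\eps^{1/4}$.
\item If $f\in z^mH^2\otimes\bC^n$ satisfies $|f|\le|\kappa_a|$ on $\bT$, then for every $\Psi\in\cS$ of size $n$,
\begin{equation}\label{eqn:local}
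 \rho(\Psi f)^2\le C\big(\eps^{1/4}+\rho(f)\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, $\|\cdot\|_p$ is the norm of $L^p(\omega_a)$. By duality, the distance in $L^1(\omega_a)$ from a $\bC^n$-valued function $x$ to $H^1\otimes\bC^n$ is the supremum of $|\int b_a\Gamma x\,d\omega_a|$ over all contractive analytic rows $\Gamma$. Since $e$ is wandering,
\begin{equation}\label{eqn:wandering}
 |\langle b_ag,e\rangle|=|\langle P^\perp g,T_{b_a}^*e\rangle|\le\rho(g)\qquad(g\in H^2).
\end{equation}

(a) Let $v=e/\kappa_a$, so that $\|v\|_2=1$. For $\varphi$ in the unit ball of $H^\infty$, \eqref{eqn:wandering} and \eqref{eqn:rowcol} give
\[
 \Big|\int b_a\varphi|v|^2\,d\omega_a\Big|\le\rho(\varphi e)\le C\eps.
\]
So there is $h\in H^1$ with $\||v|^2-h\|_1\le C\eps$. Then $|h(a)-1|\le C\eps$ and $\|\operatorname{Im}h\|_1\le C\eps$. Applying \eqref{eqn:kolmogorov} to $ih$, we obtain $\int||v|^2-1|^{1/2}\,d\omega_a\le C\eps^{1/2}$. The function $1-|v|^2$ has mean zero and is at most $1$, so
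\[
 \||v|-1\|_2^2\le\||v|^2-1\|_1=2\int(1-|v|^2)_+\,d\omega_a\le C\eps^{1/2}.
\]

(b) Let $u=v/|v|$. By (a), $\|u-v\|_2\le C\eps^{1/4}$. Put $x=\bar uf/\kappa_a$, so that $|x|\le1$, and put $\tau=\eps^{1/4}+\rho(f)$. For every contractive analytic row $\Gamma$, \eqref{eqn:wandering} and \eqref{eqn:rowcol} give
\[
 \Big|\int b_a\Gamma x\,d\omega_a\Big|\le|\langle b_a\Gamma f,e\rangle|+\|u-v\|_1\le C\tau.
\]
Hence $\|x-h\|_1\le C\tau$ for some $h\in H^1\otimes\bC^n$.

Let $O$ be the outer function with $|O|=\min(1,1/|h|)$ on $\bT$ and $O(a)>0$. Then
\[
 \|1-O\|_2^2\le2(1-O(a))\le2\int\log^+|h|\,d\omega_a\le2\|x-h\|_1.
\]
The function $\xi=Oh$ is a contractive analytic column. We have $x-\xi=(1-O)x+O(x-h)$ and $|O(x-h)|\le2$, so $\|x-\xi\|_2^2\le C\tau$. Consequently,
\[
 \|f-\xi e\|_{H^2}=\|ux-v\xi\|_2\le C\tau^{1/2}.
\]
Now $\Psi\xi$ is again a contractive column, so $\rho(\Psi\xi e)\le C\eps$ by \eqref{eqn:rowcol}. Thus $\rho(\Psi f)\le C\tau^{1/2}$.
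\end{proof}

\begin{lem}\label{lem:global}
Let $0<\eps\le1$ and $\alpha_m\le\eps$. Suppose that the conclusion of Lemma {\rm\ref{lem:local} (b)} holds for every $a\in\bD$. Then \eqref{eqn:local} holds, with a larger absolute constant, for all $f\in z^mH^2\otimes\bC^n$ with $\|f\|\le1$.
\end{lem}

\begin{proof}
We may assume $f\ne0$. Apply Lemma \ref{lem:partition} to $w=|f|/\|f\|$, and let $f_j=\psi_jf/c_j$. Then $f_j\in z^mH^2\otimes\bC^n$ and $|f_j|\le|\kappa_{a_j}|$. By \eqref{eqn:rowcol} for the column $\psi$,
\[
 \Big(\sum_jc_j^2\rho(f_j)^2\Big)^{1/2}\le\rho(f)+C\eps.
\]
The hypothesis, the bound $\sum_jc_j^2\le C$ and the Cauchy--Schwarz inequality now give
\[
 \sum_j\rho(\psi_j\Psi f)^2=\sum_jc_j^2\rho(\Psi f_j)^2\le C\sum_jc_j^2\big(\eps^{1/4}+\rho(f_j)\big)\le C\big(\eps^{1/4}+\rho(f)\big).
\]
The vector $(\psi_j\Psi f)_j$ has norm at most $1$ and is divisible by $z^m$, and the row $\chi$ maps it to $\Psi f$. One more application of \eqref{eqn:rowcol} finishes the proof.
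\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm} (b)]
Let $\eps=\alpha_0$. We may assume that $\eps$ is positive and below a small absolute constant.

We first show that there is a wandering vector at each $a\in\bD$. Let $V_l$ be the compression of $T_{b_a}^l$ to $\ran P$. Each $V_l$ is bounded below by $1-\eps$, and $\|V_{l+1}-V_1V_l\|\le\eps<(1-\eps)^2$. If $V_1$ were invertible, then by induction all $V_l$ would be. This would give
\[
 \|T_{b_a}^{*l}f\|\ge\|V_l^*f\|\ge(1-\eps)\|f\|\qquad(f\in\ran P),
\]
whereas $T_{b_a}^{*l}\to0$ strongly. Hence $\ker V_1^*\ne0$, as required.

Lemmas \ref{lem:local} and \ref{lem:global} with $m=0$ now show that $\beta(P)\le C\eps^{1/8}$. By part (a) and Beurling's theorem, there is an inner function $\theta$ with $\|P-P_{\theta H^2}\|\le1/4$.

It remains to improve the exponent. Let $f\in(\ran P)\otimes\bC^n$ be a unit vector. Extracting a scalar outer factor, write $P_{\theta H^2}f=\xi g$, where $\xi$ is a contractive analytic column and $g\in\theta H^2$ has norm at most $1$. The vector $f'=P(f-\xi Pg)$ has norm at most $1/2$, and
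\[
 f=f'+\xi Pg-P^\perp\xi Pg.
\]
For $\Psi\in\cS$, apply \eqref{eqn:rowcol} to the columns $\Psi\xi$ and $\xi$. This gives $\rho(\Psi f)\le\beta(P)/2+C\eps$. Hence $\beta(P)\le C\eps$, and part (a) completes the proof.
\end{proof}

\subsection{Essentially invariant subspaces}

In this subsection we assume that $P$ has infinite rank and that $\delta(\varphi)$ is compact for every $\varphi\in H^\infty$. We shall repeatedly use that $\|KQ_m\|\to0$ for compact $K$. In particular, $\|Q_l^\perp PQ_m\|\to0$ as $m\to\infty$ for each fixed $l$.

Given $N$, let $\zeta_1,\dots,\zeta_N$ be the $N$-th roots of unity, and let $h$ be the column with entries $h_i(z)=N^{-1}\sum_{l=0}^{N-1}(\bar\zeta_iz)^l$. On $\bT$,
\begin{equation}\label{eqn:fejer}
 \sum_i|h_i|^2=1\qquad\text{and}\qquad\sum_i|1-\bar\zeta_iz|^2|h_i|^2\le\frac4N.
\end{equation}

The first task is to make the hypothesis uniform in $\varphi$.

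\begin{lem}\label{lem:uniform}
The following statements hold.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item For each $\eps>0$ there is $\eta>0$ such that $\|\delta(\varphi)\|\le\eps$ whenever $\varphi\in H^\infty$, $\|\varphi\|_\infty\le2$ and $\|\varphi\|_{H^2}\le\eta$.
\item $\alpha_m\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f$ and $g$ range over the closed unit balls of $\ran P$ and $\ran P^\perp$, with their weak topologies. For each $\varphi\in H^\infty$, the quantity $\int\varphi f\bar g\,d\omega_0=\langle\delta(\varphi)f,g\rangle$ is jointly continuous in $(f,g)$, because $\delta(\varphi)$ is compact. Since $H^\infty=(L^1/H_0^1)^*$, the cosets $f\bar g+H_0^1$ form a weakly compact set. By (E), they have a bounded, uniformly integrable family of representatives. This implies (a).

(b) Fix $\eps>0$ and take $\eta$ from (a). Choose $L$ with $\|((1+z)/2)^L\|_{H^2}\le\eta$, and then $N$ with $L\le\eps\sqrt N$. For $\varphi$ in the unit ball of $H^\infty$, let $\Delta$ be the diagonal matrix with entries $\varphi\cdot((1+\bar\zeta_iz)/2)^L$. Then $\|\delta(\Delta)\|\le\eps$. The row $h^\sharp=z^{N-1}h^*$ on $\bT$ is analytic, and \eqref{eqn:fejer} gives
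\[
 \|z^{N-1}\varphi-h^\sharp\Delta h\|_\infty\le L/\sqrt N\le\eps.
\]
Use the identity $\delta(\Psi_1\Psi_2)=\delta(\Psi_1)T_{\Psi_2}P+P^\perp T_{\Psi_1}\delta(\Psi_2)$ twice, together with the invariance of $z^lH^2$. For every $l$, we get
\[
 \|\delta(h^\sharp\Delta h)Q_m\|\le\|\delta(h^\sharp)Q_l\|+\|Q_l^\perp PQ_m\|+\|\delta(\Delta)\|+\|\delta(h)Q_m\|.
\]
Choosing first $l$ and then $m$ large, we conclude that $\|\delta(z^{N-1}\varphi)Q_m\|\le3\eps$ for all large $m$, uniformly in $\varphi$.

Finally, de la Vall\'ee Poussin means let us write $\varphi=p+z^{N-1}\varphi'$, where $p$ is a polynomial of degree at most $2N$, $\|p\|_\infty\le3$, and $\varphi'\in H^\infty$ has norm at most $4$. These polynomials lie in a compact set, so $\|\delta(p)Q_m\|\to0$ uniformly. Hence $\limsup_m\alpha_m\le12\eps$.
\end{proof}

\begin{lem}\label{lem:wandering}
For each $a\in\bD$ there is a wandering vector $e_a$ at $a$, and $e_a\to0$ weakly as $|a|\to1$.
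\end{lem}

\begin{proof}
For a finite Blaschke product $\theta$, let $V_\theta$ be the compression of $T_\theta$ to $\ran P$. Then $V_\theta^*V_\theta=I-\delta(\theta)^*\delta(\theta)$, so $V_\theta$ is semi-Fredholm with finite-dimensional kernel. Moreover, $V_{\theta\theta'}-V_\theta V_{\theta'}$ is compact. By continuity, the index of $V_{b_a}$ does not depend on $a$. To prove that $e_a$ exists, it suffices to show that this index is negative (possibly $-\infty$).

Suppose not. Then every $V_\theta$ has non-negative index. Take $\eta$ from Lemma \ref{lem:uniform} (a) for $\eps=1/2$. If $\|\theta-1\|_{H^2}^2=2-2\re\theta(0)<\eta^2$, then $\|\delta(\theta)\|=\|\delta(\theta-1)\|\le1/2$. So $V_\theta$ is bounded below by $1/2$, and hence invertible. It follows that $\|T_\theta^*f\|\ge\|f\|/2$ for $f\in\ran P$.

Fix $0<t<1$ with $2-2^{1-t}<\eta^2$, and let $\varphi_i=((1-\bar\zeta_iz)/2)^t$. By Carath\'eodory's theorem, $\varphi_i$ is a pointwise limit of finite Blaschke products, and the adjoints of the corresponding Toeplitz operators converge strongly. Therefore
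\[
 \|\varphi_if\|\ge\|T_{\varphi_i}^*f\|\ge\|f\|/2\qquad(f\in\ran P).
\]
By \eqref{eqn:fejer} and H\"older's inequality, $\sum_i|\varphi_ih_i|^2\le(4/N)^t$. For a unit vector $f\in\ran P$, we obtain
\[
 (4/N)^{t/2}\ge\|(\varphi_ih_if)_i\|\ge\tfrac12\|Phf\|-\|P^\perp hf\|\ge\tfrac12-\tfrac32\|\delta(h)f\|.
\]
Since $\delta(h)$ is compact and $P$ has infinite rank, $\|\delta(h)f\|$ can be made arbitrarily small. For large $N$, this is a contradiction.

For the last statement, let $f\in H^2$. We have $\langle b_aPf,e_a\rangle=0$, so $|a|\,|\langle f,e_a\rangle|\le\|(b_a-a)Pf\|$. This tends to $0$ as $|a|\to1$, because $\|b_a-a\|_\infty\le2$ and $\|b_a-a\|_{H^2}^2=1-|a|^2$.
\end{proof}

\begin{prop}\label{prop:complete}
We have $\beta_m\to0$.
\end{prop}

\begin{proof}
Given $0<\eps\le1$, Lemmas \ref{lem:uniform} and \ref{lem:wandering} provide $l$ and $r<1$ such that
\begin{equation}\label{eqn:choice}
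 \alpha_l\le\eps\qquad\text{and}\qquad\|Q_l^\perp e_a\|\le\eps\quad(|a|\ge r).
\end{equation}
To handle the points with $|a|<r$, we first show that
\[
 \mu_m=\sup\{\rho(x):n\ge1,\ x\in z^mH^\infty\otimes\bC^n,\ |x|\le1\}
\]
tends to $0$.

Let $G$ be the column $N^{-1/2}(e_{r\zeta_i})_{i=1}^N$. Then $\|G\|=1$, $\rho(G)=0$ and $\|Q_l^\perp G\|\le\eps$. As $N\to\infty$, the Riemann sums $N^{-1}\sum_i|\kappa_{r\zeta_i}|^2$ tend to $1$ uniformly on $\bT$. So Lemma \ref{lem:local} (a) shows that $\||G|-1\|_{L^2}\le C\eps^{1/4}$ for large $N$. A suitable Fej\'er mean $\sigma$ of the row $G^*/|G|$ then satisfies $|\sigma|\le1$ and $\|\sigma G-1\|_{L^2}\le C\eps^{1/4}$.

Let $m$ exceed the degree of $\sigma$, and let $x$ be as in the definition of $\mu_m$. Then $x$ is within $C\eps^{1/4}$ of $(\bar z^mx)(z^m\sigma)G$. Here $z^m\sigma$ is a contractive analytic row, $\bar z^mx$ is a contractive analytic column, and $\|Q_l^\perp z^m\sigma G\|\le\|Q_l^\perp G\|\le\eps$. Two applications of \eqref{eqn:rowcol}, with index $l$, give $\rho(x)\le C\eps^{1/4}$. As $\eps$ was arbitrary, $\mu_m\to0$.

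Now fix $\eps,l,r$ as in \eqref{eqn:choice}, and choose $m\ge l$ with $\mu_m^2\le\eps(1-r)/2$. Let $f\in z^mH^2\otimes\bC^n$ with $|f|\le|\kappa_a|$, and let $\Psi\in\cS$. If $|a|\ge r$, then \eqref{eqn:local} holds by Lemma \ref{lem:local}, applied with index $l$. If $|a|<r$, then $|\Psi f|^2\le2/(1-r)$, so $\rho(\Psi f)^2\le\eps$. Thus Lemma \ref{lem:global} applies.

Choose $m'$ with $\|Q_m^\perp PQ_{m'}\|\le\eps$. If $\|g\|\le1$, then $f=Q_mPQ_{m'}g$ is within $\eps$ of $PQ_{m'}g$, and in particular $\rho(f)\le\eps$. Hence
\[
 \|\delta(\Psi)Q_{m'}g\|\le\rho(\Psi f)+\eps\le C\eps^{1/8}.
\]
So $\beta_{m'}\le C\eps^{1/8}$.
\end{proof}

Write $[T]$ for the image of $T$ in the Calkin algebra. Recall that $u\mapsto[T_u]$ is a homomorphism on $H^\infty+C$, and that $[T_u]^*[T_u]=[T_{|u|^2}]$ there. If $u\in H^\infty+C$ is invertible in $L^\infty$, then $[T_u]$ has the range projection
\[
 R(u)=[T_u]\big([T_u]^*[T_u]\big)^{-1}[T_u]^*.
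\]
It depends continuously on $u$. It is unchanged when $u$ is multiplied by an invertible element of $H^\infty+C$. For inner $\theta$, we have $R(\theta)=[P_{\theta H^2}]$.

\begin{proof}[Proof of Theorem \ref{thm:calkin}]
It is clear that (ii) implies (i). Assume (i), and assume that $P$ has infinite rank. Let $\eta>0$ be small.

\emph{Step 1: a row multiplier.} Take $N\ge1/\eta$. By Proposition \ref{prop:complete}, we can choose $0=m_0<m_1<\dots<m_N$ with $\beta_{m_1}\le\eta$ and $\|Q_{m_{j-1}}^\perp PQ_{m_j}\|\le\eta$ for $1\le j\le N$. For $\Psi\in\cS$, the contraction $D=T_\Psi PQ_{m_j}$ satisfies $\|P^\perp D\|\le\eta$ and $\|Q_{m_{j-1}}^\perp D\|\le\eta$. Hence $\|D-PQ_{m_{j-1}}D\|\le2\eta$, and so
\[
 T_\Psi PQ_{m_j}PT_\Psi^*=DD^*\le PQ_{m_{j-1}}P+4\eta.
\]
Averaging over $j$, we see that $A=N^{-1}\sum_{j=1}^NPQ_{m_j}P$ satisfies $T_\Psi AT_\Psi^*\le A+5\eta$. By Theorem \ref{thm:sandwich}, there is a bounded analytic row $\Phi$ with $A\le T_\Phi T_\Phi^*\le A+5\eta$. Since $A-P$ has finite rank,
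\begin{equation}\label{eqn:row}
 \|\Phi\|_\infty^2\le1+5\eta\qquad\text{and}\qquad\|T_\Phi T_\Phi^*-P\|_e\le5\eta.
\end{equation}

\emph{Step 2: an approximate inner function.} Put $W=\Phi^*\Phi$. The operators $T_W=T_\Phi^*T_\Phi$ and $T_\Phi T_\Phi^*$ are unitarily equivalent on the complements of their kernels, so $\|T_W^2-T_W\|_e\le10\eta$. Since $S^{*m}\to0$ strongly, Lemma \ref{lem:idempotent} applies for some $m\ge1$, with $11\eta$ in place of $\eta$. It yields an analytic idempotent $\Pi$ on an annulus $\Omega$.

We have $\Pi\ne0$, for otherwise $\|\Phi\|_\infty\le C\sqrt\eta$, contrary to \eqref{eqn:row}. Almost everywhere on $\bT$, the operator $W$ has rank at most one and is bounded below on the range of $\Pi$. So the $2\times2$ minors of $\Pi$ vanish a.e. on $\bT$, and hence on $\Omega$.

We claim that $\Pi=pq$ for a column $p$ and a row $q$, both bounded and analytic on $\Omega$, with $\Pi p=p$ and $|p|=1$ a.e. on $\bT$. Let $\lambda:\bD\to\Omega$ be a universal covering map and let $\gamma$ generate its deck group. Multiplication by $\Pi\circ\lambda$ has closed, non-zero, shift invariant range, and the values of $\Pi\circ\lambda$ have rank at most one. By the Beurling--Lax--Halmos theorem, this range is $\tilde pH^2$ for an inner column $\tilde p$. Thus $\Pi\circ\lambda=\tilde p\tilde q$ for a bounded analytic row $\tilde q$. Composition with $\gamma$ maps the range onto itself, so $\tilde p\circ\gamma$ is a unimodular constant times $\tilde p$. For a suitable real $t$, the functions $e^{t\log\lambda}\tilde p$ and $e^{-t\log\lambda}\tilde q$ are $\gamma$-invariant. They descend to the required $p$ and $q$.

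The scalar function $u=\Phi p$ is bounded and analytic on $\Omega$, so it belongs to $H^\infty+C$. On $\bT$ we have $|u|^2=\langle Wp,p\rangle$, $|q|=\|\Pi\|$ and $uq=\Phi\Pi$. Therefore
\[
 \big||u|^2-1\big|\le C\sqrt\eta,\qquad|q|\le1+C\sqrt\eta,\qquad|\Phi-uq|\le C\sqrt\eta.
\]
The negative Fourier coefficients of $p$ and $q$ decay exponentially in $\ell^2$ norm, so $H_p$ and $H_q$ are Hilbert--Schmidt. Hence $T_u-T_\Phi T_p$ and $T_{uq}-T_uT_q$ are compact. It follows that
\[
 [T_uT_u^*]\le[T_\Phi T_\Phi^*]\le[T_uT_u^*]+C\sqrt\eta.
\]
Together with \eqref{eqn:row}, this gives $\|[P]-R(u)\|\le C\sqrt\eta$.

Approximate $u$ uniformly by a function $\bar z^lg$ with $g\in H^\infty$. The outer factor of $g$ is then invertible in $H^\infty$, so $R(\bar z^lg)=R(\theta)$, where $\theta$ is the inner factor of $g$. Thus $\|[P]-R(\theta)\|\le C\sqrt\eta$.

\emph{Step 3: passing to the limit.} Since $\eta$ was arbitrary, there are inner functions $\theta_j$ with $\|[P]-R(\theta_j)\|\le4^{-j-1}$ for $j\ge1$. Let $v_j=\theta_{j+1}\bar\theta_j$. Then
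\[
 \|H_{v_j}\|_e=\|P_{\theta_jH^2}^\perp P_{\theta_{j+1}H^2}\|_e<4^{-j},
\]
and in the same way $\|H_{\bar v_j}\|_e<4^{-j}$. By (B), there are $w_j,w_j'\in H^\infty+C$ within $4^{-j}$ of $v_j$ and $\bar v_j$, respectively. Since $\|w_jw_j'-1\|_\infty<1$, each $w_j$ is invertible in $H^\infty+C$.

Put $u_j=\theta_j(w_1\cdots w_{j-1})^{-1}\in H^\infty+C$. Then $R(u_j)=R(\theta_j)$ and $u_{j+1}=u_jv_j/w_j$. As $\sum_j\|v_j/w_j-1\|_\infty<\infty$, the $u_j$ converge uniformly to some $u_\infty\in H^\infty+C$ that is invertible in $L^\infty$. By continuity, $R(u_\infty)=[P]$. After division by an invertible outer function, $u_\infty$ is unimodular. By (F), it is then the product of an inner function $\theta$ and an invertible element of $H^\infty+C$. Hence $[P]=R(\theta)=[P_{\theta H^2}]$.
\end{proof}

\section{Discussion of possible extensions}\label{sec:further}

\subsection{Weakening the hypotheses of Theorem \ref{thm:calkin}}

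In Beurling's theorem, invariance under the shift implies invariance under $H^\infty$. Modulo compact operators this is false, and $H^\infty$ cannot be replaced by the disc algebra in Theorem \ref{thm:calkin}.

\begin{exa}\label{exa:disc}
Let $B$ be an infinite Blaschke product and let $P=P_{BH^2}^\perp$. Then $P^\perp SP$ has rank one, so $P^\perp T_\varphi P$ is compact for every $\varphi$ in the disc algebra. For every inner $\theta$, we have $\|P_{\theta H^2}z^n\|\to1$. In particular $\|Pz^n\|\to0$, and so $P-P_{\theta H^2}$ is never compact. Nor does $P$ have finite rank.
\end{exa}

In contrast with Theorem \ref{thm:norm} (a), Theorem \ref{thm:calkin} also depends on the multiplicity being one.

\begin{exa}
Let $v=(v_1,v_2)^T:\bT\to\bC^2$ be continuous with $|v|=1$, where $v_2$ vanishes on an arc but not identically. Then $[T_{vv^*}]$ is a projection commuting with every $[T_\varphi]$. Lift it to a projection $P$ on $H^2\otimes\bC^2$. Suppose that $P-T_\Theta T_\Theta^*$ is compact for a bounded analytic matrix function $\Theta$. Compressing by $S^n$ and letting $n\to\infty$ gives $vv^*=\Theta\Theta^*$ a.e. The second row of $\Theta$ then vanishes on an arc but not identically, which is impossible.
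\end{exa}

\subsection{Other kernels}

Corollary \ref{cor:formula} holds for all kernels with a complete Nevanlinna--Pick factor. The passage to a nearby invariant subspace used Lemma \ref{lem:idempotent}, which is specific to the disc. In fact, Theorem \ref{thm:norm} (a) fails when $\cH_k=\cH_s=H_2^2$ is the Drury--Arveson space on the ball of $\bC^2$.

\begin{exa}
Fix $2\times2$ matrices $A_1,A_2$ that do not commute. For small $t>0$, let
\[
 \cN=\{x+t(z_1A_1+z_2A_2)x:x\in\bC^2\}\subset H_2^2\otimes\bC^2
\]
and $P=P_\cN^\perp$. Let $f\in\cN\otimes\bC^n$, and let $\Psi\in\cS$ have linear Taylor coefficients $\Psi_1,\Psi_2$. Then
\[
 M_\Psi^*f=\Psi(0)^*f+t(A_1\otimes\Psi_1^*+A_2\otimes\Psi_2^*)f(0).
\]
The first term lies in $\cN\otimes\bC^n$, and a constant unit vector is at distance $O(t)$ from this space. Hence $\beta(P)=O(t^2)$.

Now let $\cM$ be invariant, with $r=\|P-P_\cM\|$ small. Then $\cM^\perp$ consists of functions $x+z_1B_1x+z_2B_2x+\cdots$, one for each $x\in\bC^2$, where $\|B_i-tA_i\|=O(r)$. The matrices $B_i$ represent the restrictions of $M_{z_i}^*$ to $\cM^\perp$, so they commute. Thus $t^2=O(tr+r^2)$. It follows that the distance from $P$ to the invariant projections is at least a constant multiple of $t$.
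\end{exa}

This example rules out a linear estimate, but we do not know whether a weaker one holds.

\begin{quest}
For which pairs $k,s$ as in Theorem \ref{thm:sandwich} does $\beta(P_j)\to0$ imply that the distance from $P_j$ to the $\Mult(\cH_s)$-invariant projections tends to $0$? In particular, is this so for the Dirichlet, Bergman and Drury--Arveson spaces?
\end{quest}

\end{document}
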